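\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\on}{\operatorname}
\newcommand{\Bun}{\on{Bun}}
\newcommand{\Loc}{\mathcal{L}oc}
\newcommand{\Spec}{\on{Spec}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\Pic}{\on{Pic}}
\newcommand{\tp}{\on{top}}
\newcommand{\wt}{\on{wt}}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bB}{\mathbf B}
\newcommand{\bH}{\mathbf H}
\newcommand{\bS}{\mathbf S}
\newcommand{\tS}{\widetilde\Sigma}
\newcommand{\tX}{\widetilde X}
\newcommand{\si}{\mathrm{si}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
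\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title[Tamely ramified Langlands over the whole Hitchin base]{Tamely ramified geometric Langlands correspondence in positive characteristic over the whole Hitchin base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth projective curve of genus at least two in characteristic $p>n$, with a proper parabolic subgroup of $GL_n$ at each of finitely many marked points. Shen proved that, over a dense open subset of the Hitchin base, quasi-coherent sheaves on the stack of parabolic connections with nilpotent residues are derived equivalent to crystalline $\cD$-modules on the stack of parabolic bundles. We construct a Cohen--Macaulay Hecke eigenkernel over the whole Hitchin base, including reducible and non-reduced spectral curves. We prove that it gives an equivalence between the stable loci of the two sides wherever semistability implies stability. No further condition on $p$ is needed. For generic residues we obtain an equivalence for the entire moduli stacks, with no localization.
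\end{abstract}

\maketitle

\section{Introduction}

\subsection{Geometric Langlands in positive characteristic}
In characteristic $p$, crystalline differential operators form an Azumaya algebra on the Frobenius twist of the cotangent bundle \cite{BMR}. Bezrukavnikov and Braverman \cite{BB} used this to prove the geometric Langlands correspondence for $GL_n$ over the locus of smooth spectral curves. Chen and Zhu \cite{CZ} treated other groups. Groechenig \cite{Gr} reached the locus of integral spectral curves, using Arinkin's duality \cite{Ar}. Even with the improvement in \cite{MRV2}, this requires $p$ to be at least the genus of the spectral curve. The tamely ramified correspondence is due to Shen \cite{Sh}. It holds over an open set $B_P^0$ on which the spectral curves are equisingular. The later papers \cite{dCZ,Sh2} extend the non-abelian Hodge part of \cite{Sh}, but not the equivalence of categories.

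For Higgs bundles, duality is known for fine compactified Jacobians of reduced planar curves in zero or large characteristic \cite{MRV2}, and for some special parabolic moduli spaces \cite{Gr2}. Over non-reduced curves, see \cite{Li} for a partial extension of the Poincar\'e sheaf and \cite{Bai} for general K3 surfaces. P\u{a}durariu and Toda \cite{PT} formulated a conjecture over the whole Hitchin base in characteristic zero, in which the spectral side is restricted to semistable objects. Toda \cite{To1,To2} proved it over certain loci of reduced curves.

\subsection{The correspondence over the whole Hitchin base}
Let $k$ be algebraically closed of characteristic $p>n\geq2$. Let $X$ be a smooth projective curve of genus $g$, let $D\subset X$ be a non-empty finite set, and fix a parabolic subgroup $P_q\subseteq GL_n$ for each $q\in D$. We assume throughout that
\begin{equation}\label{eq:standing}
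g\geq3,\qquad\text{or}\qquad g=2\text{ and some }P_q\neq GL_n.
\end{equation}
Let $\mu=(\mu_{q,j})$ be the collection of all block sizes of all $P_q$, and $\gcd(\mu)$ their greatest common divisor. It is $1$ if, for example, one $P_q$ is a Borel subgroup.

Let $\Bun_{n,P}$ be the stack of quasi-parabolic bundles. Let $\Loc_{n,P}$ and $\mathcal{H}iggs_{n,P}$ be the stacks of logarithmic connections and Higgs fields whose residues are nilpotent with respect to the flags. As in \cite[\S5.1]{Sh}, $\cD_{\Bun_{n,P}}$ is pulled back from the $\Gm$-rigidification. Its modules are twisted sheaves on $\mathcal{H}iggs_{n,P}^{(1)}$. This stack and $\Loc_{n,P}$ both map to the Hitchin base $B_P^{(1)}$.

For parabolic weights $\alpha$ and $\beta$, let $\Loc^\alpha_{n,P}$ be the $\alpha$-stable locus, and let $\cD^\beta_{\Bun_{n,P}}$ be the restriction of $\cD_{\Bun_{n,P}}$ to the $\beta$-stable Higgs bundles. A superscript ``int'' denotes restriction to the locus of integral spectral curves. The categories on both sides decompose by degree and by the character of the scalar automorphisms. Our functor interchanges these two gradings. By the $(d,e)$-summands we mean the matching summands on which the bundles have degree $d$ and the connections have degree $pe$.

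\begin{theorem}\label{thm:main}
There is a kernel $\cP$ whose Fourier--Mukai functor $\Phi_\cP$ has the following properties.
\begin{enumerate}
\item If $\gcd(\mu)=1$ and $\alpha,\beta$ are generic, then over the whole of $B_P^{(1)}$ it is an equivalence
\[
\Phi_\cP: D^b(\on{QCoh}(\Loc^\alpha_{n,P}))\xrightarrow{\simeq}D^b(\cD^\beta_{\Bun_{n,P}}\on{-mod}).
\]
\item For arbitrary $P$ and generic $\alpha,\beta$, the same holds on the $(d,e)$-summands whenever $d$ and $e$ are prime to $\gcd(\mu)$.
\item For arbitrary $P$ it is an equivalence
\[
D^b(\on{QCoh}(\Loc^{\rm int}_{n,P}))\xrightarrow{\simeq}D^b(\cD^{\rm int}_{\Bun_{n,P}}\on{-mod}).
\]
\end{enumerate}
\end{theorem}

Under \eqref{eq:standing}, part (3) already contains the equivalence statement of \cite[Theorem 1.1]{Sh}. Taking all $P_q=GL_n$ and $g\geq3$, it also lowers the bound on the characteristic in \cite{Gr} to $p>n$.

The kernel exists on a larger stack. Call an object \emph{simple} if its endomorphisms are scalars, and denote the simple locus by a superscript ``si''. Let $\on H$ be the Hecke functor at points of $X\setminus D$ and $\cE$ the universal connection.

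\begin{theorem}\label{thm:hecke}
The kernel $\cP$ is a maximal Cohen--Macaulay twisted sheaf of rank one on $\Loc_{n,P}^\si\times_{B_P^{(1)}}\mathcal{H}iggs_{n,P}^{(1)}$. It is flat over the first factor, and $\on H(\cP)\cong\cP\otimes\cE$. In particular, every simple parabolic connection is the eigenvalue of a non-zero coherent Hecke eigenmodule on $\Bun_{n,P}$.
\end{theorem}

The proof also treats other residues. Let $\lambda=(\lambda_{q,j})$ satisfy $\mu\cdot\lambda=0$. Let $\Loc_\lambda$ classify parabolic connections whose residues act on the graded pieces by the scalars $\lambda_{q,j}$, and let $\cD_\lambda$ be the corresponding twisted differential operators on $\Bun_{n,P}$.

\begin{theorem}\label{thm:generic}
Suppose that $\lambda_{q,i}-\lambda_{q,j}\notin\mathbb F_p$ for $i\ne j$, and that $v\cdot\lambda\notin\mathbb F_p$ for every proper subtype $v$ of $\mu$. Then, with no localization,
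\[
D^b(\on{QCoh}(\Loc_\lambda))\simeq D^b(\cD_\lambda\on{-mod}).
\]
A general $\lambda$ satisfies the hypothesis if some $\mu_{q,j}$ equals $1$.
\end{theorem}

We do not prove an equivalence in the presence of strictly semistable objects, where the categories should be modified as in \cite{PT}. Nor do we treat $p\leq n$, or the cases of \cite{Sh} excluded by \eqref{eq:standing}.

\subsection{Summary of the proof}
We let the residues $\lambda$ vary. The Hitchin fibers are then integral in codimension one, so the generic kernel has a unique reflexive extension $\cP$. As in \cite{Ar}, one must show that $\cP$ is Cohen--Macaulay and that its fibers are mutually orthogonal. Arinkin's arguments use Haiman's theorem and deformations of reduced curves, and we replace both.

For the first point we use cyclic vectors. A Higgs field can have no cyclic vector, but for $p>n$ every connection has one whose Wronskian has only simple zeros. Connections with such a vector form a smooth cover $T$ of the moduli stack. We show that the pull-back of $\cP$ to $T$ is an induced module $\cD\otimes W$, which is visibly Cohen--Macaulay. For unramified opers without singularities, such an identification is due to Bezrukavnikov and Travkin \cite{BT}, following Beilinson and Drinfeld \cite{BD}. Section \ref{sec:opers} builds on their argument. The idea of reaching all connections through opers with singularities also goes back to \cite{BD}; compare \cite{Ar2}.

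For the second point, the Hecke property suggests an isomorphism
\[
\on{Ext}(\cP_\sigma,\cP_\tau)\otimes\tau\cong\on{Ext}(\cP_\sigma,\cP_\tau)\otimes\sigma .
\]
Hecke modifications do not preserve stability, so we prove a version of this by wall-crossing. We use the weight method of Teleman and Halpern-Leistner \cite{Te,HL}. The principle that stability of $\sigma$ bounds the weights of $\cP_\sigma$ comes from \cite{PT,To1,To2}. For nilpotent residues we obtain the isomorphism only away from $D$. We finish with a dimension estimate which substitutes for Ng\^o's $\delta$-regularity \cite{Ngo} in characteristic $p$.

\subsection{Structure of the article}
Section \ref{sec:spectral} studies the Hitchin map and the Hecke correspondence with varying residues. Section \ref{sec:azumaya} constructs $\cP$. Section \ref{sec:opers} proves that it is Cohen--Macaulay. Section \ref{sec:orth} contains the wall-crossing and the dimension estimate. Section \ref{sec:main} proves the three theorems.

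\subsection{Notations and definitions}
Let $I$ be the set of pairs $(q,j)$. A \emph{type} is a vector $v\in\mathbb Z_{\geq0}^I$ such that $n_v=\sum_jv_{q,j}$ is independent of $q$ and $0<n_v\leq n$. It is a \emph{subtype} of $\mu$ if $v\leq\mu$. Put
\begin{gather*}
f(v)=\sum_q\sum_{i<j}v_{q,i}v_{q,j},\qquad \gamma(v)=n_v^2(g-1)+1+f(v),\qquad\gamma=\gamma(\mu),\\
\delta(v_1,v_2)=\gamma(v_1+v_2)-\gamma(v_1)-\gamma(v_2)+1.
\end{gather*}
Then $\delta\geq2$, and \eqref{eq:standing} gives $\delta\geq3$ when $v_1+v_2=\mu$.

A flag with $r$ steps at $q$ is written as a chain $E(-q)=E_0\subset\dots\subset E_r=E$, extended by $E_{j+r}=E_j(q)$. We put $L_{q,j}=\det(E_j/E_{j-1})$. Weights are real numbers $1>\alpha_{q,1}>\dots>\alpha_{q,r}\geq0$, and $\on{pdeg}E=\deg E+\alpha\cdot v$. Semistable parabolic Higgs bundles have a coarse moduli space which is proper over the Hitchin base \cite{Yo}. In degrees prime to $\gcd(\mu)$, semistability implies stability for generic weights. The letter $t$ denotes a local coordinate on $X$.

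We abbreviate ``maximal Cohen--Macaulay'' to MCM and ``local complete intersection'' to lci. On lci stacks, MCM sheaves are reflexive and are preserved by duality and by derived pull-back along lci morphisms \cite[\S2]{Ar}. If the stack is flat over a smooth base, so is every MCM sheaf on it.

\section{Spectral data with varying residues}\label{sec:spectral}

\subsection{The Hitchin map}
Let $\Lambda_v=\{\lambda\in\mathbb A^I: v\cdot\lambda=0\}$. Let $\cM_v\to\Lambda_v$ classify parabolic Higgs bundles $F=(E,\phi)$ of type $v$ such that $\on{res}_q\phi$ preserves the flag and acts on $E_j/E_{j-1}$ by $\lambda_{q,j}$. After rigidification, its fibers are twisted cotangent bundles of the rigidified stack of parabolic bundles, which has dimension $\gamma(v)$.

Near $q$, write the characteristic polynomial of $\phi$ with respect to $dt/t$ as $\sum_at^af_a(y)$. Then
\begin{equation}\label{eq:div}
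\prod_j(y-\lambda_{q,j})^{\max(v_{q,j}-a,0)}\quad\text{divides}\quad f_a(y).
\end{equation}
Indeed, this is a closed condition on an affine space of jets of matrices, and it holds when the $\lambda_{q,j}$ are distinct. Let $\bB_v\to\Lambda_v$ be the space of global characteristic polynomials satisfying \eqref{eq:div}.

The polynomials of degree less than $n_v$ satisfying \eqref{eq:div} form a vector bundle $\mathcal A$ on $X\times\Lambda_v$. The filtration by degree in $y$ has graded pieces
\[
\Omega_X^{\otimes i}\Big(\sum_q(i-m_{q,i})q\Big),\qquad m_{q,i}=\min\Big\{a:\sum_j\min(a,v_{q,j})\geq i\Big\}\leq i,
\]
for $1\leq i\leq n_v$. Only the piece $i=1$ has an $H^1$, and the resulting obstruction is $v\cdot\lambda$. Hence $\bB_v$ is an affine space, of relative dimension $\gamma(v)$ over $\Lambda_v$. We write $h:\cM_v\to\bB_v$ for the Hitchin map and $\Sigma_b\subset\on{Tot}\Omega_X(D)$ for the spectral curve. We omit $v$ when $v=\mu$. The fiber of $\bB$ over $\lambda=0$ is $B_P$.

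\begin{prop}\label{prop:flat}
\mbox{}
\begin{enumerate}
\item $\cM_v$ is lci, and $h$ is flat and surjective of relative dimension $\gamma(v)-1$.
\item For fixed $\lambda$, the non-reduced spectral curves have codimension at least $3$. If $v=\mu$, they have codimension at least $4$, and the non-integral ones have codimension at least $2$.
\item $\cM^\si$ is smooth over $\Lambda$, and smooth charts of $\cM$ are locally factorial.
\end{enumerate}
\end{prop}
\begin{proof}
(1) We use Laumon's argument \cite{La}. On a dense open subset of each reduced component of $h^{-1}(0)$, the kernels of the powers of $\phi$ form a flag of parabolic subbundles. Kodaira--Spencer classes preserve this flag and $\phi$ lowers it. So the tautological $1$-form vanishes there, and $\dim h^{-1}(0)\leq\gamma(v)-1$. Scaling $\phi$ gives the same bound for all fibers. On the other hand, the moment map equations show that every component of $\cM_v$ has dimension at least $2\gamma(v)-1+\dim\Lambda_v$. These equations are therefore a regular sequence, and $h$ is flat. Its image is open, conical and contains $0$.

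(2) Filter $F$ by parabolic Higgs subbundles whose successive quotients have integral spectral curves, of types $u_i$. The curves so obtained depend on at most $\sum\gamma(u_i)$ parameters. If there are at least two factors, this is at most $\gamma(v)-(\delta-1)$ with $\delta=\delta(u_1,v-u_1)$. If two factors have the same curve, at least two further parameters are lost.

(3) The moment map is smooth at simple points. A non-simple object with reduced spectral curve is decomposable, and decomposable objects have codimension at least $2\delta-1\geq5$. By (2), $\cM$ is regular in codimension $3$. An lci scheme with this property is locally factorial \cite[XI, 3.14]{SGA2}.
\end{proof}

\subsection{The spectral surface}
Let $\tX$ be the non-separated curve obtained from $X$ by replacing each $q\in D$ with points $q_j$, one for each $j$. Let $\bS\to\tX\times\Lambda$ be the twisted cotangent bundle whose points near $q_j$ are the covectors $(\lambda_{q,j}/t+u)\,dt$. Call $\lambda$ \emph{regular} if the $\lambda_{q,j}$ are distinct for each $q$.

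For regular $\lambda$, the fiber $S_\lambda$ is the blow-up of $\on{Tot}\Omega_X(D)$ at the points $(q,\lambda_{q,j})$, with the strict transforms of the fibers over $D$ removed; compare \cite{DDP}. The completion of $E$ at $q$ splits into blocks, and $\phi-\lambda_{q,j}dt/t$ has no pole on the $j$-th block. So $F$ is the same as a pure one-dimensional sheaf $\cF$ with proper support on $S_\lambda$. Near $q_j$,
\begin{equation}\label{eq:coker}
\cF=\on{coker}\big((\lambda_{q,j}/t+u)dt-\phi:\ E_j\otimes\Omega_X^{-1}\to E_{j+r-1}\big).
\end{equation}
Its support $\tS_b$ has arithmetic genus $\gamma$. It is defined by the characteristic polynomial divided by $t^{\mu_{q,j}}$.

Let $\bS^\circ\subset\bS$ be the open set where $\lambda$ is regular or the point of $\tX$ lies in $X\setminus D$. Let $\mathbf\Sigma\subset\bS^\circ\times_\Lambda\bB$ be the universal curve.

\begin{lemma}\label{lem:jets}
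Let $z\in S^\circ_\lambda$. The curves with multiplicity at least $m$ at $z$ form a subset of $\bB_\lambda$ which is empty or has codimension $\binom{m+1}2$.
\end{lemma}
\begin{proof}
An unmarked point can be regarded as a marked point with trivial flag. So let $z=(0,u_0)$ lie over $q_j$. The set is empty unless $m\leq\mu_{q,j}$. In that case $\mathcal A$ surjects onto $\cO_z/\mathfrak m_z^m$; let $\mathcal A'$ be the kernel. With $a=m_{q,i}$, the $i$-th graded piece of $\mathcal A$ is generated by a power of $y$ times $t^a\prod_l(y-\lambda_{q,l})^{\max(\mu_{q,l}-a,0)}$. Replacing $y-\lambda_{q,j}$ by $y-\lambda_{q,j}-u_0t$ and multiplying by $t^a$ gives an element of $\mathcal A'$. So the $i$-th graded piece of $\mathcal A'$ has colength at most $i$. By \eqref{eq:standing} it has degree at least $2g-1$ for $i\geq2$. Since $\Omega_X$ has no base points, $H^1(\mathcal A')\to H^1(\mathcal A)$ is injective. Thus $H^0(\mathcal A)$ surjects onto $\cO_z/\mathfrak m_z^m$.
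\end{proof}

In particular, the set $\bB^{\rm sm}$ where $\lambda$ is regular and $\tS_b$ is smooth and connected is open and dense. Over it $\cM=\Pic(\tS)$.

\begin{lemma}\label{lem:ext}
The fibers of $\mathbf\Sigma$, and of each degree component of $\cM$, over points of $\bB$ of codimension at most one are geometrically integral.

Consequently, let $T$ be smooth, irreducible and flat over $\bB$, and let $\mathcal Y\to T$ be the base change of a fiber product of such families. A twisted line bundle on the generic fiber of $\mathcal Y$ has a reflexive extension, unique up to a line bundle from $T$.
\end{lemma}
\begin{proof}
By Proposition \ref{prop:flat}(2) the curve is integral. For regular $\lambda$, the Hitchin fiber is the compactified Jacobian of an integral planar curve, which is integral \cite{AIK}. It remains to treat the generic point of a hyperplane $\lambda_{q,i}=\lambda_{q,j}$. This hyperplane contains $B_P$. The fiber over a general point of $B_P$ is the Picard stack of a smooth curve \cite[Theorem 1.3]{Sh}. Being smooth and connected is an open condition, because the rigidified Hitchin map is flat and proper over the integral locus.

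Thus $\mathcal Y$ is normal, and every divisor not dominating $T$ is pulled back from $T$. The second statement follows.
\end{proof}

Let $\cQ$ be the reflexive extension to $\cM^\si\times_\bB\cM$ of the inverse of the Poincar\'e bundle
\begin{equation}\label{eq:poincare}
\langle G,F\rangle=\det R\Gamma(G\otimes F)\otimes\det R\Gamma(\cO)\otimes\det R\Gamma(G)^{-1}\otimes\det R\Gamma(F)^{-1}.
\end{equation}
By uniqueness, $\cQ$ is symmetric on the simple loci. For the same reason it is given by this formula wherever $\lambda$ is regular and $G$ is invertible on $\tS_b$.

\subsection{The Hecke correspondence}
Write $\Bun=\Bun_{n,P}$. We extend the usual Hecke stack to a stack $\cH\to\tX$. For $x$ near $q_j$, it classifies $E$ together with a line quotient $\ell$ of $(E_{j+r-1})_x$ onto which $E_j$ surjects. Put $E'_i=\ker(E_i\to\ell)$ for $j\leq i<j+r$, and let $\pi_1=E$ and $\pi_2=E'$. Conversely, $E$ is recovered from a line in $(E'_j)_x$ with non-zero image in $(E'_{j+r-1})_x$. So both maps $\cH\to\Bun\times\tX$ are open subsets of $\mathbb P^{n-1}$-bundles, and
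\begin{equation}\label{eq:L}
\pi_2^*L_{q,j}=\pi_1^*L_{q,j}\otimes\cO_{\tX}(-q_j).
\end{equation}

Let $\bH$ be the fiber product of $\pi_2^*\cM$ and $\pi_1^*\cM\times_{\tX\times\Lambda}\bS^\circ$ over the twisted cotangent bundle of $\cH$. We fix the sign in Serre duality so that it classifies inclusions $F'\subset F$ with quotient the skyscraper at $z\in\bS^\circ$; see \cite[\S5.2]{Sh}. The relative cotangent bundle of $(\pi_2,x)$ is $\Hom(\ker((E_j)_x\to\ell),\ell)\otimes\Omega_X$. So the equations of $\bH$ say that $\ell$ kills the image of the map in \eqref{eq:coker}. For regular $\lambda$ this forces $E_j\to\ell$ to be surjective. Hence the two maps
\[
\varpi_i=(\pi_i,z):\bH\longrightarrow\cM\times_\bB\mathbf\Sigma
\]
identify $\bH$ with $\mathbb P(\cF)$ and, dually, with $\mathbb P(\cF'^\vee)$.

\begin{lemma}\label{lem:small}
The stack $\bH$ and its fibers $\bH_\lambda$ have the expected dimension, so the $\pi_i$ are lci. Let $\varpi$ be the base change of $\varpi_1$ or $\varpi_2$ along $\cM^\si\to\bB$. Let $K$ and $K'$ be twisted MCM sheaves of rank one on its source and target, isomorphic over the generic point of $\bB$. Then $R\varpi_*K\cong K'$.
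\end{lemma}
\begin{proof}
A fiber $\mathbb P^{m-1}$ lies over a point of multiplicity at least $m$. By Lemma \ref{lem:jets} this happens in codimension at least $\binom{m+1}2-1$, even for fixed $\lambda$. This proves the first claim.

We claim that for $m\geq2$ the codimension in the total family is at least $2m-1$. Only $m=2$ needs an argument. Non-regular $\lambda$ and non-reduced curves contribute codimension at least $3$. On reduced planar curves, line bundles are dense among torsion-free sheaves of rank one \cite{MRV1}. The claim follows.

So $\varpi$ is an isomorphism in codimension one, and $\varpi_*K\cong K'$ by Lemma \ref{lem:ext}. Suppose $y$ is a generic point of the support of $R^{>0}\varpi_*K$, of codimension $c$ and with fiber dimension $a$. Then $c>2a$. For $1\leq i\leq a$, the stalk $(R^i\varpi_*K)_y$ lies in an exact sequence between $H^i_{\varpi^{-1}(y)}(K)$ and $H^{i+1}_y(K')$. Both vanish by depth, since $i<c-a$ and $i+1<c$. This is a contradiction.
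\end{proof}

\section{Twisted differential operators and the generic kernel}\label{sec:azumaya}

\subsection{The Azumaya property}
Let $\cD$ be the family over $\Lambda$ of twisted differential operators on the rigidification of $\Bun$ associated with the $L_{q,j}$. We give $\lambda$ filtration degree one, so that $\on{gr}\cD=\cO_\cM$. Put $\wp(\lambda)=\lambda^p-\lambda$. We write $\cM',\bB',\bS',\bH'$ for the spaces attached to $X^{(1)}$, pulled back along $\wp:\Lambda\to\Lambda$. By \cite[\S2.3]{BMR}, applied on smooth charts as in \cite[\S3.4]{Sh}, $\cD$-modules are sheaves on $\cM'$ twisted by a gerbe.

By \eqref{eq:L}, the Hecke functor $\on H=(\pi_1,x)_*\pi_2^*$ takes values in $\cD\boxtimes\cD_{\tX}$-modules. Here $\cD_{\tX}$ is generated near $q_j$ by $\cO$ and $\partial_j=\partial_t-\lambda_{q,j}/t$, and is Azumaya on $\bS'$. We use two descriptions of $\on H$ over $\bS^\circ$.
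\begin{enumerate}
\item It is pull-back to $\bH'$, followed by the canonical Morita equivalence and by $R\varpi_{1*}$; see \cite[\S3]{BB} and \cite[\S5.6]{Sh}.
\item It is the direct image of a relative de Rham complex. So it takes a filtered module $\cN$ to a filtered complex with associated graded $R\varpi_{1*}(L\pi_2^*\on{gr}\cN\otimes\omega)$, where $\omega$ is the relative canonical bundle of $(\pi_1,x)$; see \cite[\S3]{BT}.
\end{enumerate}

\subsection{The non-abelian Hodge correspondence}
Let $\Lambda^{\rm nr}\subset\Lambda$ be the open set where no difference $\lambda_{q,i}-\lambda_{q,j}$, and no $v\cdot\lambda$ with $v$ a subtype, lies in $\mathbb F_p^\times$. It contains $0$. It surjects onto $\Lambda$ under $\wp$, because $\wp:k\to k$ has an $\mathbb F_p$-linear section. Let $\Loc\to\Lambda^{\rm nr}$ be the family of the stacks $\Loc_\lambda$. The following is a version in families of results of \cite{Sh,dCZ}.

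\begin{prop}\label{prop:nah}
The $p$-curvature maps $\Loc$ to $\bB'$. \'Etale locally on $\bB'|_{\Lambda^{\rm nr}}$ there is an isomorphism $\cM'\cong\Loc$ which is compatible with twisting by line bundles on spectral curves. It matches parabolic subobjects, preserving their types and multiplying their degrees by $p$. In particular it matches $\alpha/p$-(semi)stability with $\alpha$-(semi)stability.
\end{prop}
\begin{proof}
Consider logarithmic connections whose $p$-curvature has an invertible spectral sheaf. They form a stack which is smooth over the logarithmic Hitchin base. Each fiber contains one whose residue eigenvalues at each $q$ are any prescribed lifts, under $\wp$, of the distinct eigenvalues of the residue of the $p$-curvature \cite[Propositions 4.6 and 4.14]{Sh}.

Work on the scheme of pairs $(b,\lambda)$ for which the fiber of the spectral curve over each $q$ is $\prod_j(y-\wp\lambda_{q,j})^{\mu_{q,j}}=0$. \'Etale locally we obtain a family $\sigma_0$ of such connections. Its residue at $q$ is a function $\rho(y)$ on that fiber with $\wp\rho=y$. Since $\wp$ is \'etale, we may assume $\rho(\wp\lambda_{q,j})=\lambda_{q,j}$.

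Send $F$ to $\sigma_0\otimes\on{Fr}^*F$, the tensor product being over the pulled-back spectral curve. Its residue is $\rho(\on{res}\phi)$, so the flags correspond. Conversely, let $\sigma$ have residue $R$. Then $\sigma_0^{-1}\otimes\sigma$ has zero $p$-curvature, and its residue $R-\rho(\wp R)$ is nilpotent and killed by $\wp$. So this residue vanishes, and Cartier descent gives the inverse.

Let $C$ be a reduced component of a spectral curve, of type $v$. By the residue formula, the degree of $\sigma_0$ on the pull-back of $C$ equals $-v\cdot\lambda$ in $k$. It is divisible by $p$ because $\lambda\in\Lambda^{\rm nr}$. After twisting $\sigma_0$, all these degrees vanish at the given point, and hence nearby. This gives the assertion on degrees.
\end{proof}

In particular Lemmas \ref{lem:ext} and \ref{lem:small} hold with $\Loc$ as the first factor.

\subsection{The kernel}
Over $\bB'^{\rm sm}$, decomposing a connection into blocks at each $q$ identifies $\Loc$ with the stack of splittings of $\cD_{\tX}$ on $\tS$. We also write $\cE$ for the universal splitting.

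\begin{prop}\label{prop:kernel}
Over $\bB'^{\rm sm}$ there is a twisted line bundle $\cP$ on $\Loc\times_{\bB'}\cM'$ such that, in families,
\[
\cP_{\sigma\otimes G}\cong\cP_\sigma\otimes\cQ_G\quad(G\in\Pic(\tS)),\qquad \on H(\cP)\cong\cP\otimes\cE\quad\text{over }\tX.
\]
It defines a Fourier--Mukai equivalence on each fiber.
\end{prop}
\begin{proof}
We follow \cite[\S4]{BB} and \cite[\S5]{Sh}, with $1$-forms replaced by sections of twisted cotangent bundles relative to $\Lambda$. Such a section $\theta$ defines a gerbe $\cG(\theta)$, by pulling back twisted differential operators. This construction is additive and functorial, and the tautological section $\theta$ on $\cM$ gives the gerbe of $\cD$. By the definition of $\bH$ we have $\pi_2^*\theta=\pi_1^*\theta+\theta_\bS$ on it.

By adjunction, the direct image of $\omega_{\tS_b}$ is, up to a fixed twist, the bundle of polynomials of degree less than $n$ with multiplicity at least $\mu_{q,j}-1$ at each $(q,\lambda_{q,j})$. Its flags are given by raising these multiplicities. So it depends only on $\lambda$. By duality the same holds for $\cO_{\tS_b}$. Hence $\theta$ is trivial on the origin of $\Pic(\tS)$.

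It follows that $\theta$ pulls back to $\theta_\bS^{\boxplus m}$ under the map $\tS^m\to\Pic(\tS)$, $(z_i)\mapsto\cO(-\sum z_i)$. These maps are dominant and generically smooth for large $m$. The $L_{q,j}$, normalized at the origin, are norms and hence multiplicative. So $\theta$ is additive, and $\cG(\theta)$ is a commutative extension of $\Pic(\tS)$ by $B\Gm$.

The multiplicative splittings of this extension form a torsor under $\Pic(\tS)^\vee\cong\Pic(\tS)$. Restriction along $z\mapsto\cO(-z)$ maps this torsor equivariantly, hence isomorphically, to $\Loc$. Let $\cP$ be the universal multiplicative splitting. The two formulas express equivariance and multiplicativity. The last claim is twisted Fourier--Mukai duality \cite[Proposition 2.9]{BB}.
\end{proof}

From now on $\cP$ denotes the reflexive extension to $\Loc^\si\times_{\bB'}\cM'$. Fix a local isomorphism as in Proposition \ref{prop:nah}, and restrict $\cP$ to the origin of the first factor over $\bB'^{\rm sm}$. By Proposition \ref{prop:flat}(3), this restriction extends to a twisted line bundle on $\cM'$. By Lemma \ref{lem:ext},
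\begin{equation}\label{eq:local}
\cP\cong\cQ\otimes(\text{a twisted line bundle from the second factor})
\end{equation}
\'etale locally on $\bB'$.

\section{Opers and the Cohen--Macaulay property}\label{sec:opers}

\begin{theorem}\label{thm:CM}
The sheaves $\cP$ and $\cQ$ are MCM.
\end{theorem}

Every curve is a Frobenius twist and $\wp(\Lambda^{\rm nr})=\Lambda$. So by \eqref{eq:local} it suffices to treat $\cP$. Fix degrees $d$ and $pe$. Let $U$ be a quasi-compact open substack of the degree $pe$ part of $\Loc^\si$ containing the generic fiber. It is smooth and irreducible.

\subsection{Cyclic vectors}
At $q$, let $\nu_1,\dots,\nu_n$ be the $\lambda_{q,j}$ listed in order with multiplicities $\mu_{q,j}$. The eigenvalues of a residue are called exponents. The next lemma is the classical shearing transformation; compare the nilpotent opers of \cite{FG}.

\begin{lemma}\label{lem:shear}
In families over $\Lambda^{\rm nr}$, the following data near $q$ are equivalent:
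\begin{enumerate}
\item a logarithmic connection $E$ with a residue-invariant full flag, with exponents $\nu_1,\dots,\nu_n$ on the graded pieces;
\item a logarithmic connection $E^\flat$ with exponents $\nu_i+i-1$.
\end{enumerate}
Under this equivalence $E^\flat\subset E$, with equality away from $q$.
\end{lemma}
\begin{proof}
For $0\leq m<n$, consider connections with exponents $\nu_i+\min(i-1,m)$ and a full flag on the generalized eigenspace for the indices $i>m$. Since $p>n$ and $\lambda\in\Lambda^{\rm nr}$, the exponents with $i\leq m$ differ from each other and from the rest. To pass from $m-1$ to $m$, take the kernel of the map to the quotient of the fiber with indices $i>m$. To go back, enlarge the lattice along the generalized eigenspace with indices $i>m$. The old fiber is an extension of that eigenspace by the part with indices $i\leq m$, which recovers its flag. These operations are mutually inverse.
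\end{proof}

Let $C_N\subset(X\setminus D)^N$ be the space of distinct points $x_1,\dots,x_N$. For an integer $c$, let $T$ classify the following data:
\begin{itemize}
\item a point of $\Loc$ of degree $pe$, with full flags refining its flags;
\item a point of $C_N$;
\item a section $s$ of $E^\flat(pcD)$ whose logarithmic Wronskian $s\wedge\nabla s\wedge\dots\wedge\nabla^{n-1}s$ has divisor $\sum x_i$.
\end{itemize}
Here $N=\deg E^\flat(pcD)+\binom n2(2g-2+|D|)$. Let $T_U$ be the preimage of $U$.

Near $x_i$, the lattice generated by $s$ under $t\nabla_{\partial_t}$ has exponents $0,1,\dots,n-2,n$. These are distinct because $p>n$. The lattice $E$ is recovered by repeatedly lowering the largest exponent by one. So a point of $T$ is determined, in families, by $\lambda$, the $x_i$, and the monic differential operator killing $s$. Hence $T$ is a separated algebraic space.

\begin{lemma}\label{lem:T}
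For $c\gg0$, each connected component of $T_U$ is smooth and surjective over $U$, and has dimension $\dim\bB'+N$.
\end{lemma}
\begin{proof}
For $c\gg0$ the sections $s$ form a vector bundle over a flag bundle over $U$, and they generate $n$-jets at every point. The space $T_U$ is an $S_N$-torsor over an open subset of this bundle. The exponents of $E^\flat$ are distinct, so a general Wronskian does not vanish on $D$. At $x\notin D$ the vectors $v_i=(\nabla^is)(x)$, $0\leq i\leq n$, are arbitrary, since $p>n$. A double zero at $x$ means
\[
\det(v_0,\dots,v_{n-1})=\det(v_0,\dots,v_{n-2},v_n)=0,
\]
a condition of codimension two. So the open subset meets every fiber. Riemann--Roch gives the dimension.
\end{proof}

\subsection{Induced modules}
Put $a_{q,j}=\sum_{i<j}\mu_{q,i}$ and $\cL=\cO_{\tX}(-\sum a_{q,j}q_j)\otimes\cO_X(pcD)$. On the components of $\Bun$ of degrees $d$ and $d-1$ there is a line bundle $W_0$ with
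\[
\pi_2^*W_0\otimes\omega\cong\pi_1^*W_0\otimes\cL^{-1}\quad\text{on }\cH.
\]
Indeed, over $X\setminus D$ we have $\omega=\det E_x\otimes\ell^{-n}$, and $\det R\Gamma(E)^{-n}\otimes\det R\Gamma(\det E)$ has the required property there. The fibers of $\cH$ over the $q_j$ are integral. So by \eqref{eq:L} we can correct this bundle by powers of the $L_{q,j}$. The central weight of $W_0$ is $npc|D|$ plus a constant.

Let $w$ be the central weight of $\cP_\sigma$ for $\sigma\in U$. Choose $N$ so that the bundle
\[
W=W_0\otimes E_{x_1}^\vee\otimes\dots\otimes E_{x_N}^\vee\quad\text{on }\Bun\times C_N
\]
has central weight $pw$. Step 3 below shows that this is the same $N$ as in the definition of $T$. Since its weight is divisible by $p$, we can form the induced module $\cN=\cD\otimes_\cO W$. It is a twisted sheaf on $\cM'\times C_N$ of weight $w$ and rank $p^\gamma n^N$. We write $\cN_d$ and $\cN_{d-1}$ for its components.

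\emph{The sheaf $\cN$ is MCM.} On a smooth chart $V$ of the rigidified stack, with relative tangent bundle $\mathcal T$, it is resolved by the Spencer complex $\cD_V\otimes\wedge^\bullet\mathcal T\otimes W$. Indeed, the associated graded is the Koszul complex of the moment map, which is exact in positive degrees by Proposition \ref{prop:flat}. The terms are locally free over the center of $\cD_V$, and the length of the complex equals the codimension of the support.

The natural maps $E_{x_i}^\vee\to E'^\vee_{x_i}$ give $\pi_1^*W\otimes\cL^{-1}\to\pi_2^*W\otimes\omega$. Using the top term of the de Rham complex, we get a filtered map
\[
s:\cN_d\boxtimes(\cD_{\tX}\otimes\cL^{-1})\longrightarrow\on H(\cN_{d-1}).
\]

\begin{lemma}\label{lem:oper}
\mbox{}
\begin{enumerate}
\item Over $X\setminus D$, the restriction of $s$ to operators of order less than $n$ is an injection of sheaves. Its cokernel is supported on the divisors $x=x_i$. The part on each has the same rank over $\cM'\times C_N$ as $\cN$.
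\item At $x=q_j$, the restriction of $s$ to operators of order less than $\mu_{q,j}$ is an isomorphism at the generic point of $\cM'\times C_N$.
\end{enumerate}
\end{lemma}
\begin{proof}
The Koszul complex of $\mathbb P(\cF)$ in its projective bundle gives $R\varpi_{1*}\cO=\cO$. It also shows that $R\varpi_{1*}\ell^{-1}$ is $\cF^\vee$ up to a line bundle. Away from the $x_i$, the associated graded of $s$ is therefore the tensor product of $W\otimes\cL^{-1}$ with the restriction map $\cO_\bS\to\cO_{\mathbf\Sigma}$. Over $X\setminus D$, polynomials of degree less than $n$ map isomorphically to $\cO_{\mathbf\Sigma}$. The cokernel of $E_{x_i}^\vee\to E'^\vee_{x_i}$ is $\ell^{-1}|_{x=x_i}$ up to a twist, and its direct image has rank $n$. This proves (1) for the associated graded, and hence (1).

For (2), apply the Rees construction to the cone of the map in question. We get a complex over the center of the Rees algebra. The spectrum of this center is obtained from $\cM^{(1)}\times C_N$ by base change along $(\lambda,\hbar)\mapsto\lambda^p-\hbar^{p-1}\lambda$, and is irreducible. Restrict to the open set where $\lambda^p-\hbar^{p-1}\lambda$ is regular. There the cohomology of the relative de Rham complex is coherent and supported on $\mathbb P(\cF)$, which is proper. So the cone has coherent cohomology. At $\hbar=0$ it is acyclic, because $1,u,\dots,u^{\mu_{q,j}-1}$ is a basis of the functions on the fiber of $\tS_b$ over $q_j$. By Nakayama's lemma it is generically acyclic. By homogeneity this also holds at $\hbar=1$.
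\end{proof}

\subsection{Proof of Theorem \ref{thm:CM}}
Let $\eta$ be the generic point of $\bB'\times C_N$. By Proposition \ref{prop:kernel}, we have $\cN_i|_\eta=\Phi_\cP(\cG_i)$ for coherent complexes $\cG_d,\cG_{d-1}$ on the degree $pe$ part of $\Loc_\eta$. The map $s$ corresponds to a map
\begin{equation}\label{eq:s}
\cG_d\boxtimes(\cD_{\tX}\otimes\cL^{-1})\longrightarrow\cG_{d-1}\otimes\cE.
\end{equation}

\emph{Step 1. The $\cG_i$ are sheaves of finite length $p^\gamma n^N$.} Work over the algebraic closure of $\eta$. By Lemma \ref{lem:oper}(1), $\cG_d^{\oplus n}\cong\cG_{d-1}\otimes\cE_x$ for general $x$. The bundle $\cE_x$ is the sum of the tautological line bundles $\cF_z$, for the points $z\in\tS$ over $x$.

Suppose a smooth complete curve $\Gamma$ maps non-trivially to the support of a cohomology sheaf. Pull back and divide by torsion. We get non-zero bundles $V,V'$ on $\Gamma$ such that $V\otimes\cF_z$ is a summand of $V'$ for almost all $z$. By the Krull--Schmidt theorem, the map $\tS\to\Pic(\Gamma)$, $z\mapsto\cF_z|_\Gamma$, is constant. By autoduality, $\Gamma$ maps to a point of the Jacobian, a contradiction. So the supports are finite. On complexes with finite support $\Phi_\cP$ is exact and turns length into rank. The claim follows.

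\emph{Step 2. The algebra $A=\on{End}(\cN_d)$.} The order filtration gives an inclusion $\on{gr}A\subset\on{End}_{\cM\times C_N}(W)$. The right side is finite over $\cO(\bB\times C_N)$, because $h$ is proper after rigidification outside codimension two. Similarly $A$ is finite and torsion-free over $\cO(\bB'\times C_N)$.

On the geometric generic Hitchin fiber, $W$ is a sum of $n^N$ algebraically equivalent line bundles, indexed by the lifts of $(x_i)$ to $\tS^N$. They are pairwise non-isomorphic, since the class of $z-z'$ for two distinct points over $x$ varies with $x$. So $\on{End}(W)$ is generically the function field of the $N$-th fiber power of $\tS$, which has degree $n^N$. Therefore $A$ is a domain. Moreover $\cO(\bB)$ has rank $p^\gamma$ over $\on{gr}\cO(\bB')$. Hence $A_\eta=\on{End}(\cG_d)$ is a division algebra of dimension at most $p^\gamma n^N$.

It follows that $\cG_d$ is a simple sheaf, supported at one closed point with residue field $\kappa$. If $m$ is its rank over $\kappa$, then
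\[
m[\kappa:\eta]=p^\gamma n^N\geq\dim A_\eta=m^2[\kappa:\eta].
\]
So $m=1$, and $A$ is commutative with fraction field $\kappa$. The sheaf $\cG_{d-1}$ has the same support and length. Thus $\cN_d|_\eta=\cP_\sigma$ for a connection $\sigma$ over $\kappa$, and \eqref{eq:s} is a section $s$ of $\sigma\otimes\cL$.

\emph{Step 3. A map $\Spec A\to T$ over $\Lambda^{\rm nr}$.} By Lemma \ref{lem:oper}(1), the Wronskian of $s$ has divisor $\sum x_i$ on $X\setminus D$. Let $s_j$ be the component of $s$ in the $j$-th block of $E(pcD)$ at $q$. By Lemma \ref{lem:oper}(2), the vectors $e_i=\partial_j^i(t^{-a_{q,j}}s_j)$, $0\leq i<\mu_{q,j}$, form a basis of this block. The lattice generated by $s$ under $t\nabla_{\partial_t}$ is thus spanned by the vectors $t^{a_{q,j}+i}e_i$ from all blocks. It is $E^\flat(pcD)$ for the refinement of the flag given by the $e_i$. So $(\sigma,s)$ is a $\kappa$-point of $T_U$.

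Away from $D$ and the $x_i$, the sheaf of $\cD$-linear maps from $\cN_d$ to $\on H(\cN_{d-1})$ is a connection over $\Spec A$. By Lemma \ref{lem:oper}(1) it has basis $s,\partial s,\dots,\partial^{n-1}s$, and generically it is $\sigma$. Since $A$ is a domain, the monic operator killing $s$ has regular singularities at each $q$ and $x_i$, with the same exponents as over $\kappa$. We extend the connection across these points by Lemma \ref{lem:shear} and by the lowering procedure at the $x_i$. The residues at the $x_i$ vanish, and those at $q$ are scalar on the parabolic graded pieces, since both statements hold generically. This defines the map.

\emph{Step 4.} The map is finite, because $\Spec A$ is finite over $\bB'\times C_N$ and $T$ is separated. Over $\eta$ it is a closed immersion, since $\kappa$ is the residue field of a point of $\Loc_\eta$. By Lemma \ref{lem:T}, its restriction over $T_U$ is finite and birational onto a component $T_1$. As $T_1$ is smooth, it is an isomorphism onto $T_1$.

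The action of $A$ now makes $\cN_d$ an MCM sheaf on $T_1\times_{\bB'}\cM'$, equal to $\cP$ over the generic point of $T_1$. By Lemma \ref{lem:ext}, it is the pull-back of $\cP$ up to a line bundle. Since $T_1\to U$ is smooth and surjective, $\cP$ is MCM. \qed

\begin{corollary}\label{cor:hecke}
The sheaves $\cP$ and $\cQ$ are flat over the first factor and over the simple locus of the second. Let $\cF$ be the universal spectral sheaf of the first factor. Then
\[
R\varpi_{1*}L\pi_2^*\cQ\cong\cQ\otimes\cF,\qquad R\varpi_{2*}L\pi_1^*\cQ\cong\cQ\otimes\cF^\vee,
\]
and $\on H(\cP)\cong\cP\otimes\cE$ over $X\setminus D$.
\end{corollary}
\begin{proof}
Flatness follows from Theorem \ref{thm:CM} and Proposition \ref{prop:flat}. The pull-backs are MCM because the $\pi_i$ are lci. The right sides are tensor products of two flat Cohen--Macaulay families over the smooth first factor, so they are MCM too. The formulas hold generically, so Lemma \ref{lem:small} applies.
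\end{proof}

\section{Orthogonality of the eigensheaves}\label{sec:orth}

Fix weights $\alpha,\beta$ and degrees $e,d$. Let $\mathbf U\subset\bB$ be the open set over which semistability implies stability for both $(\alpha,e)$ and $(\beta,d)$. Let $M_1$ and $M_2$ be the two stable loci over $\mathbf U$. They are $\Gm$-gerbes over smooth varieties proper over $\mathbf U$. Dimensions of subsets of $M_i$ refer to these varieties.

\subsection{Weights}
Let $\mathfrak X$ be one of our lci stacks, and let $\xi:B\Gm\to\mathfrak X$. For a perfect complex $L$, let $|L|^+$ and $|L|^-$ be the weights of the determinants of the positive and negative parts of $\xi^*L$. A \emph{graded chart} is a smooth map $[\Spec R/\Gm]\to\mathfrak X$ with a fixed point inducing $\xi$. Put $J=R_{>0}R$.

For a complex $K$ bounded below, say that $w$ \emph{occurs} in $K$ at $\xi$ if the part of $H^*_J(K)$ of weight $w-|\Omega_{R/\mathfrak X}|^+$ has non-zero stalk at the fixed point. This does not depend on the chart. Indeed, adjoining a variable of weight $a>0$ lowers the largest weight by $a$, and adjoining one of weight $a\leq0$ does not change it; so if we agree that every integer below an occurring one also occurs, the notion is intrinsic. Let $\tp(K)$ be the supremum of the integers that occur, and put
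\[
\wt(K)=\tp(K)+|\mathbb L_{\mathfrak X}|^+.
\]
The invariant $\tp$ is subadditive for external products and unchanged by closed direct images.

\begin{lemma}\label{lem:top}
Let $f$ be a representable morphism of lci stacks, and suppose $H^{-2}(\xi^*\mathbb L_f)$ has no negative weights. Then
\[
\tp(f^!K)\leq\tp(K)+|\mathbb L_f|^-.
\]
The invariant $\wt$ does not increase under lci pull-back and is unchanged under smooth pull-back. For a line bundle it is at most the weight of the fiber.
\end{lemma}
\begin{proof}
On graded charts, factor $f$ into adjoining variables followed by a surjection of complete intersections. A variable of weight $a$ changes the largest weight of the local cohomology of $f^!K$ by $\min(a,0)$. Resolve the surjection by Tate's complex \cite[Theorem 4]{Ta}. It has exterior variables in degree one, and divided power variables in degree two which span $H^{-2}(\xi^*\mathbb L_f)$. On applying $\Hom(-,R\Gamma_JK)$, an exterior variable of weight $a$ raises the largest weight by at most $-\min(a,0)$. The divided power variables do not raise it. This gives the inequality. The remaining claims follow from $f^!=f^*\otimes\det\mathbb L_f$, up to shift, for lci $f$.
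\end{proof}

\subsection{Weights of the Poincar\'e sheaf}
Let $\mu=v_1+v_2$, with ranks $n_1,n_2$, and put $\delta=\delta(v_1,v_2)$. Consider a point $(\sigma,F_1\oplus F_2)$ with $F_i$ of type $v_i$, and let $\xi$ act with weight $1$ on $F_1$ and weight $0$ on $F_2$ and $\sigma$. By Riemann--Roch, $|\mathbb L_\cM|^\pm=\pm\delta$.

Let $\mathcal Z=\cM_{v_1}\times_{\mathbb A^I}\cM_{v_2}$. By Proposition \ref{prop:flat} it has pure dimension $\dim\cM-2\delta+\epsilon$. Here $\epsilon=1$ if $v_1$ is proportional to $\mu$ modulo $p$, and $\epsilon=0$ otherwise. Put
\[
\varkappa=\dim\Hom(F_1,F_2)+\dim\Hom(F_2,F_1).
\]
We shall use the following open condition on $\mathcal Z$:
\begin{equation}\label{eq:star}
\Hom(F_1,F_2(-x_0))=\Hom(F_2,F_1(-x_0))=0\quad\text{for some }x_0\notin D.
\end{equation}

\begin{lemma}\label{lem:purity}
Let $K$ be MCM on $\cM^\si\times_\bB\cM$, and suppose $w$ occurs at $(\sigma,F_1\oplus F_2)$. Then $w$ occurs along the closure of a generization $\mathfrak p\in\cM^\si\times_\bB\mathcal Z$ of this point with $\on{codim}\mathfrak p\leq\varkappa(\mathfrak p)+\epsilon$.
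\end{lemma}
\begin{proof}
In a graded chart, take a non-zero weight space of $H_J^*(K)$ which witnesses that $w$ occurs. It is an $R_0$-module supported on the fixed locus. Localize at a minimal prime $\mathfrak p$ of its support which specializes to the given point. The weight space is then also one of $H^*_{J+\mathfrak p}(K)$.

Let $e_\pm$ be the dimensions of the positive and negative parts of the cotangent space at $\mathfrak p$. The ideal $J$ has $e_+$ generators, so the cohomology vanishes in degrees above $e_+$. By Serre duality at most $\varkappa$ of the equations of $R$ have non-zero weight. So the local dimension is at least $\on{codim}\mathfrak p+e_++e_--\varkappa-\epsilon$. The zero set of $J+\mathfrak p$ has dimension at most $e_-$. As $K$ is MCM, the cohomology vanishes in degrees below $\on{codim}\mathfrak p+e_+-\varkappa-\epsilon$. Comparing the two bounds gives the claim.
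\end{proof}

\begin{lemma}\label{lem:codim}
Suppose a point of $\mathcal Z$ satisfies \eqref{eq:star} and the spectral curve of $F_1\oplus F_2$ is non-reduced. Then its codimension exceeds $\varkappa+\epsilon$.
\end{lemma}
\begin{proof}
Let $C_1,\dots,C_l$ be the common components of the two spectral curves. If $l=0$, then $\varkappa=0$ and Proposition \ref{prop:flat}(2) applies. Otherwise let $C_i$ have degree $d_i$ over $X$ and multiplicities $m_i,m_i'$. Put
\[
r=\sum d_im_i,\qquad r'=\sum d_im_i',\qquad\rho=\sum d_im_im_i'.
\]
By \eqref{eq:star}, linearly independent homomorphisms stay independent at the generic point of $X$. So each of the two $\Hom$ spaces has dimension at most $\rho$.

Filter $F_1$ and $F_2$ as in Proposition \ref{prop:flat}(2). Let $u,u'$ be the total types of their factors on the $C_i$, and let $u_i$ be the type of one factor of $F_1$ on $C_i$. For fixed $\lambda$, the pair of curves depends on at most $\sum\gamma(u_i)+\gamma(v_1-u)+\gamma(v_2-u')$ parameters, where $\gamma(0)=0$. Since $f$ is superadditive, the codimension is at least
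\[
(g-1)\Big(r^2+r'^2-\sum d_i^2\Big)+2-l+f(v_2)-f(v_2-u'),
\]
with strict inequality unless $r=n_1$ and $r'=n_2$. We have
\[
r^2+r'^2\geq2\sum d_i^2m_im_i'+2l(l-1),\qquad 2d_i^2m_im_i'-d_i^2-1\geq2d_im_im_i'-2.
\]
Hence $r^2+r'^2-\sum d_i^2+2-l\geq2\rho$, with equality only if $l=d_1=1$ and $r=r'$.

If $\epsilon=1$ we gain at least one more. This is clear for $g\geq3$. For $g=2$, all entries of $v_2$ are non-zero, so $f(v_2)>f(v_2-u')$ by \eqref{eq:standing}. Thus the codimension is at least $2\rho+\epsilon\geq\varkappa+\epsilon$.

If equality holds, then $n_1=n_2$, both $\Hom$ spaces have dimension $n_1n_2$, and the point is generic in its Hitchin fiber. By \eqref{eq:star} there are generically invertible maps in both directions, so $\det F_1\cong\det F_2$. This fails at a generic point of the fiber, because we can twist $F_1$ by $\Pic^0(X)$.
\end{proof}

\begin{prop}\label{prop:window}
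There is a real number $a_0$, depending only on $\alpha,e,v_1$, with the following property. If $\sigma\in M_1$ and \eqref{eq:star} holds, then at $(\sigma,F_1\oplus F_2)$
\[
\wt(\cQ)<-a_0,\qquad\wt(\cQ^\vee)<a_0+\delta.
\]
\end{prop}
\begin{proof}
By Lemmas \ref{lem:purity} and \ref{lem:codim} we may assume that the spectral curve $\Sigma=\Sigma_1\cup\Sigma_2$ is reduced. The generic $\lambda$ on $\mathcal Z$ need not be regular, so we add marked points.

Since $p>n$, we can choose two points outside $D$ over which $\Sigma$ is \'etale. Put full flags there, and denote the resulting objects by a superscript $+$. We have $\bB\subset\bB^+$. Near our point of $\bB$, the map $\nu:\Sigma\to\Sigma^+$ resolves two ordinary $n$-fold points.

Let $M^+\subset\cM^+|_\bB$ be the open substack of those $\sigma^+$ which are invertible at these points and have $\nu^*\sigma^+\in M_1$. Such objects are simple, and $\nu^*:M^+\to M_1$ is smooth and surjective near $\sigma$. Let $\mathrm{Fl}\to\cM$ be the bundle of flags at the new points. It is regularly embedded in $\cM^+$ as the locus where the new residues vanish. So the restriction of $\cQ^+$ to $M^+\times_\bB\mathrm{Fl}$ is MCM.

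Formula \eqref{eq:poincare}, on the curves blown up only over $D$, defines $\cQ^+$ wherever $\lambda$ is regular along $D$ and $\sigma^+$ is invertible. Together with Lemma \ref{lem:ext}, this shows that the restriction is the pull-back of $\cQ$, up to a line bundle from $M^+$. The same holds for the duals. By Lemma \ref{lem:top} it suffices to bound the weights of $\cQ^+$ and its dual at a lift $(\sigma^+,F_1^+\oplus F_2^+)$.

Here $\varkappa=\epsilon=0$. By Lemma \ref{lem:purity} we may pass to a generic point $(\tilde\sigma,\tilde F_1,\tilde F_2)$ of $\cM^{+,\si}\times_{\bB^+}\mathcal Z^+$ specializing to ours. Its eigenvalues are regular, because either new point can absorb the two trace conditions. By \cite{MRV1}, $\tilde\sigma$ is a line bundle on a reduced curve $\tS_1\cup\tS_2$. Let $c_i$ be its degree on $\tS_i$. By \eqref{eq:poincare}, $\cQ^+$ is a line bundle of weight $-c_1$ there.

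The quotient $\tilde\sigma|_{\tS_i}$ has Euler characteristic $c_i+1-\gamma(v_i^+)$. Specialize it, divide by torsion and apply $\nu^*$. The first two operations do not increase the parabolic degree, and the last adds $\gamma(v_i^+)-\gamma(v_i)$. We obtain a quotient of $\sigma$ of rank $n_i$. Stability of $\sigma$ gives
\[
c_i+1-\gamma(v_i)+\alpha\cdot v_i>\frac{n_i}n\big(\chi(\sigma)+\alpha\cdot\mu\big),\qquad i=1,2.
\]
Write the inequality for $i=1$ as $c_1>a_0$. Since $c_1+c_2=\chi(\sigma)-1+\gamma$, the one for $i=2$ reads $c_1<a_0+\delta$.
\end{proof}

\subsection{Wall-crossing on the Hecke correspondence}
Fix $\lambda$. For $\sigma\in M_{1,\lambda}$, let $\cQ_\sigma$ be the corresponding sheaf on $\cM_\lambda$ and $\cF_\sigma$ the spectral sheaf on $S^\circ_\lambda$.

\begin{prop}\label{prop:wall}
If $R\Hom_{M_{2,\lambda}}(\cQ_\sigma,\cQ_\tau)\neq0$, then $\cF_\sigma^{\oplus a}\cong\cF_\tau^{\oplus a}$ on $S_\lambda^\circ$ for some $a\geq1$.
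\end{prop}
\begin{proof}
Work over $\mathbf U$ on the stack $\bH_\lambda$ of pairs $F'\subset F$ with $\deg F=d$. Put
\[
K=R\mathcal Hom(L\pi_1^*\cQ_\sigma,L\pi_2^*\cQ_\tau).
\]
For $0\leq\vartheta\leq1$, give a parabolic Higgs subbundle $G\subset F$ the degree
\[
(1-\vartheta)\on{pdeg}_\beta G+\vartheta\on{pdeg}_\beta(G\cap F').
\]
This equals $\on{pdeg}_\beta G$ if $G\subset F'$, and $\on{pdeg}_\beta G-\vartheta$ otherwise. Let $\bH^\vartheta$ be the semistable locus. Then $\bH^0=\pi_1^{-1}(M_{2,\lambda})$ and $\bH^1=\pi_2^{-1}(M_3)$, where $M_3$ is the $\beta$-semistable locus in degree $d-1$.

\emph{Step 1. The two ends.} By Corollary \ref{cor:hecke}, the direct image of $K|_{\bH^0}$ to $S^\circ_\lambda$ is
\[
R\Hom_{M_{2,\lambda}}(\cQ_\sigma,\cQ_\tau)\otimes\cF_\tau .
\]
The map $\varpi_2$ is an isomorphism in codimension one in the total family. So the dualizing complex of $\bH_\lambda\to\cM_\lambda\times S_\lambda^\circ$ is the pull-back of $\cO_S(\tS)[-1]$. Also $R\mathcal Hom_S(\cF_\sigma^\vee,\cO(-\tS))[1]=\cF_\sigma$. By Grothendieck duality and Corollary \ref{cor:hecke}, the direct image of $K|_{\bH^1}$ is
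\[
R\Hom_{M_3}(\cQ_\sigma,\cQ_\tau)\otimes\cF_\sigma .
\]
It suffices to prove that the direct image does not depend on $\vartheta$.

\emph{Step 2. The walls.} The locus $\bH^\vartheta$ changes at finitely many values $\vartheta>0$. At such a value, its Harder--Narasimhan strata for a nearby parameter have two steps, both $\vartheta$-semistable of the same slope $m$. One step is a pair $A'\subset A$ with $A'\ne A$, and the other is a pair $G=G$.

We claim that $(A,G)$ and $(A',G)$ satisfy \eqref{eq:star}. Subobjects of $A$ and $A'$ of rank $r$ have parabolic degree at most $rm+\vartheta$ and $rm$ respectively. Quotients have degree at least $rm$ and $rm-1+\vartheta$. A non-zero map vanishing at $x_0$ loses at least $r$ in degree on its image of rank $r$. The only possibility is a map $G\to A(-x_0)$ with $r=\vartheta=1$. Its image $G_1$ is then a Jordan--H\"older factor of $G$, and $G_1(x_0)\cap A'$ is one of $A'$. This happens for only finitely many $x_0$, which proves the claim.

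\emph{Step 3. The weights.} At a split point of a stratum, let $\xi$ act with weight one on the destabilizing step. Put $f=(\pi_1,\pi_2)$. Up to a shift and a line bundle of weight zero, $K=f^!((\cQ^\vee)_\sigma\boxtimes\cQ_\tau)$.

The stack $\bH_\lambda$ is a fiber product of expected dimension, over the relative twisted cotangent stack of $\cH\to\tX$, of two stacks smooth over $\cM_\lambda$. The cotangent complex of a cotangent stack is self-dual. So, apart from weight zero, $H^{-2}(\xi^*\mathbb L_f)$ is the endomorphism algebra of the pair. This has no negative weights, since there are no maps from the destabilizing step to the other one.

The source and target in \eqref{eq:coker} have the same weights. Hence $|\mathbb L_\bH|^-=|\mathbb L_\cM|^-=-\delta$ and $|\mathbb L_f|^-=\delta$. Lemma \ref{lem:top} and Proposition \ref{prop:window} give
\[
\tp(K)\leq(\wt(\cQ^\vee)-\delta)+(\wt(\cQ)-\delta)+\delta<0.
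\]

\emph{Step 4. Vanishing.} Let $\mathcal S$ be a stratum, closed after removing the previous ones. Since automorphisms have weights $\geq0$, we can choose graded charts whose relative cotangent spaces have weights $\leq0$. In such a chart, $\mathcal S$ is defined by $J$. By Step 3, the local cohomology sheaves of $K$ along $\mathcal S$ have exhaustive filtrations by sheaves on $\mathcal S$ with only negative weights.

The Quot scheme construction presents $\mathcal S$ as $[V/(L\ltimes U)]$. Here $\xi$ is central in $L$, the scheme $V$ is affine over its fixed locus, and $\cO_V$ and $\cO(U)$ have weights $\leq0$. For a sheaf $\cG$ with negative weights, the complex $\cG\otimes\cO(U)^{\otimes\bullet}$ computing $U$-cohomology has negative weights. So $\cG$ has no cohomology on $\mathcal S$. The same holds over each affine open subset of $S_\lambda^\circ$. Removing $\mathcal S$ therefore does not change the direct image of $K$.
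\end{proof}

\subsection{A dimension estimate for nilpotent residues}
Let $\lambda=0$ and $X^\circ=X\setminus D$.

\begin{prop}\label{prop:dim}
Let $Z\subset M_{1,0}\times_{B_P}M_{1,0}$ be closed and irreducible. Suppose that for each geometric point $(\sigma,\tau)$ of $Z$, some non-zero multiples $\sigma^{\oplus a}$ and $\tau^{\oplus a}$ are isomorphic over $X^\circ$. Then $\dim Z\leq2\gamma$.
\end{prop}
\begin{proof}
Let $Z_1$ be the first projection of $Z$. Let $K$ be the separable closure of its function field, and $\sigma$ the corresponding Higgs bundle over $K$. Write its spectral curve as $\sum m_CC$. Since $p>n$, each $C$ is generically \'etale over $X$ and geometrically integral. Its normalization $\tilde C$ over $K$ is regular, though possibly not smooth. It is smooth and tamely ramified over $D$. Put $\mathbf J=\prod\Pic^0(\tilde C)$ and $j=\dim\mathbf J$. We prove that $\dim Z_1\leq\gamma+j$, and that the fiber of $Z$ over $\sigma$ has dimension at most $\gamma-j$.

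\emph{Step 1.} Extend $\xi\in\on{Der}_k(K)$ to $K(C)$ so that it kills $k(X)$. If $y\,dt$ is the tautological form, then $\xi(y)\,dt$ is a global section of the dualizing sheaf of $\tilde C$. Over $X^\circ$, spread $\tilde C$ out to a smooth $k$-variety and wedge the regular form $dy\wedge dt$ with the contraction of $\xi$ and a volume form of the base. Over $D$, regularity follows from tameness and nilpotence of the residue.

So the derivations killing the equations of all the $C$ form a subspace $N$ of codimension at most $j$ in the tangent space of $Z_1$. Let $K_0\supset K^p$ be its field of constants. Each $C$ is defined over $K_0$.

\emph{Step 2. The space $N$ is isotropic.} For a parabolic Higgs bundle $G$ over $K$ with nilpotent residues, let $\theta(G)\in\Omega^1_{K/K_0}$ be the pull-back of the tautological form. We must show $d\theta(\sigma)=0$.

The form $\theta$ is additive in exact sequences. It depends only on $G|_{X^\circ}$, because two lattice chains at $q$ have a common adapted basis, and so their Kodaira--Spencer classes have a common cocycle. We may thus assume that $G|_{X^\circ}$ is a torsion-free sheaf of rank one on some $C$. For the structure sheaf, which is defined over $K_0$, we have $\theta=0$. Any other such sheaf is reached by modifications at closed points $z=(t,y)$ of $C$.

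The minimal polynomial of $t(z)$ over $K$ is $t^m-c$, with $m$ a power of $p$. The element $y(z)$ is purely inseparable over $K_0$, and has degree less than $p$ over $K_0(t(z))$. Hence $y(z)=\sum_{i<m}y_it(z)^i$ with $y_i\in K_0(c)$. The modification multiplies one basis vector by $t^m-c$. It changes $\theta$ by
\[
\pm\on{res}_z\Big(\frac{y\,dt}{t^m-c}\Big)dc=\pm y_{m-1}\,dc,
\]
which is closed. Thus $N$ is isotropic for the symplectic form, and $\dim Z_1\leq\gamma+j$.

\emph{Step 3.} Let $\mathcal R$ be the sheaf of Higgs endomorphisms of $\sigma$ on $X^\circ$. Take the determinant over $K(C)$ on the associated graded of the $C$-primary part of the generic fiber. This is a multiplicative polynomial map $\det_C$ on $\mathcal R$. Its values are integral and $K$ is infinite, so its coefficients are regular on $\tilde C$. It therefore persists after any base change. On functions on the spectral curve it is the $m_C$-th power.

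Extend scalars to an uncountable algebraically closed field. Let $Y$ be a component of the fiber of $Z$ over $\sigma$; it is complete. The group $\Pi$ of line bundles of multidegree zero on the spectral curve acts on the Hitchin fiber of $M_1$ and surjects onto $\mathbf J$. We claim that for $\tau\in Y$ the set
\[
\Pi_\tau=\{L\in\Pi:\tau\otimes L\in Y\}
\]
has finite image in $\mathbf J$.

Take a curve in $\Pi_\tau$, with smooth completion $\Gamma$. It gives a family $(\tau_c)_{c\in\Gamma}$ in $Y$. By Krull--Schmidt over the completed local rings, each $\tau_c$ is locally isomorphic to $\sigma$ on $X^\circ$. Consider the map of vector bundles on $X^\circ\times\Gamma$ whose kernel consists of the Higgs maps $\sigma\to\tau_c$. Its cokernel has constant rank along $\Gamma$ modulo every power of the ideal of every point of $X^\circ$. So the cokernel is flat over $\Gamma$, and the kernel commutes with base change. The family is therefore Zariski locally isomorphic to $\sigma$.

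Apply the $\det_C$ to the resulting $\mathcal R^\times$-torsor, and extend the line bundles across the smooth points over $D$. We get a morphism $\psi:\Gamma\to\prod\Pic(\tilde C)$. By hypothesis, each $\psi(c)$ has a multiple in the countable group generated by the points over $D$. So $\psi(\Gamma)$ lies in a coset of some $\mathbf J[a]$. This group is affine, so $\psi$ is constant. But $\psi(\tau\otimes L)$ differs from $(L|_{\tilde C}^{m_C})_C$ by an element of a fixed countable set, and $p\nmid m_C$. The claim follows.

The fiber of the action map $\Pi\times Y\to M_1$ through $(1,\tau)$ is $\Pi_\tau$, of dimension at most $\dim\Pi-j$. The image lies in a Hitchin fiber, of dimension $\gamma$. Hence $\dim Y\leq\gamma-j$.
\end{proof}

\section{The tamely ramified correspondence}\label{sec:main}

\subsection{Duality for parabolic Higgs bundles}
Keep the notation of Section \ref{sec:orth}. On $M_1\times_{\mathbf U}M_1$ put
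\[
\Psi=R\on{pr}_{12*}(\cQ^\vee_{13}\otimes\cQ_{23}),
\]
where the third factor is $M_2$.

\begin{theorem}\label{thm:dol}
Let $\lambda$ be zero or regular. Over a neighborhood of $\mathbf U_\lambda$ in $\mathbf U$, the complex $\Psi[\gamma]$ is a line bundle on the diagonal.
\end{theorem}
\begin{proof}
We use the intersection theorem, as in \cite{BM,Ar}. Let $m=2\gamma+\dim\Lambda=\dim M_i$. Regard $\Psi$ as a perfect complex on $M_1\times M_1$. By Corollary \ref{cor:hecke}, its fiber at $(\sigma,\tau)$ is $R\Hom_{M_2}(\cQ_\sigma,\cQ_\tau)[m-\gamma]$. So it has Tor-amplitude in $[\gamma-m,\gamma]$. By the intersection theorem \cite[\S5]{BM}, each component of its support has codimension at most $m$.

The fiber vanishes if $R\Hom_{M_{2,\lambda}}(\cQ_\sigma,\cQ_\tau)$ does. So Proposition \ref{prop:wall} applies at all geometric points of the support. For regular $\lambda$, the sheaves $\cF_\sigma$ and $\cF_\tau$ are simple with proper support, and Krull--Schmidt gives $\sigma\cong\tau$. A component $Z$ other than the diagonal therefore lies over a hyperplane $\lambda_{q,i}=\lambda_{q,j}$. If $Z$ meets the fiber $\lambda=0$, Proposition \ref{prop:dim} gives
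\[
\dim Z\leq2\gamma+\dim\Lambda-1<m,
\]
which is impossible.

Remove from $\mathbf U$ the images of these components, which are closed. The support is now the diagonal, of codimension exactly $m$. So $\Psi[\gamma]$ is a Cohen--Macaulay sheaf. Over $\bB^{\rm sm}$ it is a line bundle on the diagonal by Mukai's theorem. It has no embedded points, so it is scheme-theoretically supported on the diagonal. An MCM sheaf of rank one on a smooth variety is a line bundle.
\end{proof}

\subsection{Proofs of the main theorems}
Let $\lambda$ be zero or as in Theorem \ref{thm:generic}. Then $\lambda\in\Lambda^{\rm nr}$, and $\wp\lambda$ is zero or regular. The kernel of the introduction is the restriction of $\cP$ to the fiber over $\lambda$. Since $\cP$ is flat over $\Lambda^{\rm nr}$, Theorem \ref{thm:hecke} follows from Theorem \ref{thm:CM} and Corollary \ref{cor:hecke} by base change.

Fix $\alpha,\beta,d,e$. Let $U\subset\bB'_\lambda$ be any open set over which semistability implies stability for connections of degree $pe$ and for Higgs bundles of degree $d$. Apply Theorem \ref{thm:dol} to $X^{(1)}$ with weights $\alpha/p$ and $\beta$, and again with $M_1$ and $M_2$ interchanged. Its conclusion is \'etale local on the base, is unaffected by twisting the kernel by line bundles from either factor, and commutes with restriction to $\lambda$. By Proposition \ref{prop:nah} and \eqref{eq:local}, both convolutions of $\cP$ with $\cP^\vee$ over $U$ are shifted line bundles on the diagonal. Both composites of $\Phi_\cP$ with the functor defined by $\cP^\vee$ are thus equivalences. Hence $\Phi_\cP$ is an equivalence of the $(d,e)$-summands over $U$.

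For generic weights and $d,e$ prime to $\gcd(\mu)$, we may take $U=B_P^{(1)}$. This proves Theorem \ref{thm:main}(2). By \eqref{eq:poincare} and \eqref{eq:local}, the central weight of $\cP$ in each factor is a constant minus $d$, respectively $e$. So the $(d,e)$-summands exhaust both categories. The cohomological amplitude of the functors is independent of $(d,e)$, so we may take the product over all summands. This proves part (1). Over the integral locus there are no proper subobjects, which gives part (3).

Finally let $\lambda$ be as in Theorem \ref{thm:generic}. Then $v\cdot\wp\lambda\neq0$ for every proper subtype $v$. By the residue theorem and Proposition \ref{prop:nah}, no Higgs bundle or connection has a proper subobject. So all objects are stable, and we may take $U=\bB'_\lambda$. If some $\mu_{q,j}=1$, a subtype proportional to $\mu$ modulo $p$ must be $\mu$ itself, because $p>n$. The hypothesis then excludes only finitely many affine hyperplanes in $\Lambda$. \qed

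\begin{thebibliography}{MRV2}
\bibitem[AIK]{AIK} A. Altman, A. Iarrobino, S. Kleiman, \emph{Irreducibility of the compactified Jacobian}, in Real and complex singularities (Oslo, 1976), 1--12.
\bibitem[Ar1]{Ar} D. Arinkin, \emph{Autoduality of compactified Jacobians for curves with plane singularities}, J. Algebraic Geom. 22 (2013).
\bibitem[Ar2]{Ar2} D. Arinkin, \emph{Irreducible connections admit generic oper structures}, arXiv:1602.08989.
\bibitem[Bai]{Bai} D. Z. Bai, \emph{Arinkin's sheaf and Hilbert schemes}, arXiv:2611.26699.
\bibitem[BD]{BD} A. Beilinson, V. Drinfeld, \emph{Quantization of Hitchin's integrable system and Hecke eigensheaves}, preprint.
\bibitem[BB]{BB} R. Bezrukavnikov, A. Braverman, \emph{Geometric Langlands correspondence for $\cD$-modules in prime characteristic: the $GL(n)$ case}, Pure Appl. Math. Q. 3 (2007).
\bibitem[BMR]{BMR} R. Bezrukavnikov, I. Mirkovi\'c, D. Rumynin, \emph{Localization of modules for a semisimple Lie algebra in prime characteristic}, Ann. of Math. 167 (2008).
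\bibitem[BT]{BT} R. Bezrukavnikov, R. Travkin, \emph{Quantization of Hitchin integrable system via positive characteristic}, arXiv:1603.01327.
\bibitem[BM]{BM} T. Bridgeland, A. Maciocia, \emph{Fourier--Mukai transforms for K3 and elliptic fibrations}, J. Algebraic Geom. 11 (2002).
\bibitem[CZ]{CZ} T.-H. Chen, X. Zhu, \emph{Geometric Langlands in prime characteristic}, Compos. Math. 153 (2017).
\bibitem[dCZ]{dCZ} M. A. de Cataldo, S. Zhang, \emph{Logarithmic non-abelian Hodge theory for curves in prime characteristic}, arXiv:2501.09850.
\bibitem[DDP]{DDP} D.-E. Diaconescu, R. Donagi, T. Pantev, \emph{BPS states, torus links and wild character varieties}, arXiv:1704.07412.
\bibitem[FG]{FG} E. Frenkel, D. Gaitsgory, \emph{Local geometric Langlands correspondence and affine Kac--Moody algebras}, Progr. Math. 253 (2006).
\bibitem[Gr1]{Gr} M. Groechenig, \emph{Moduli of flat connections in positive characteristic}, arXiv:1201.0741.
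\bibitem[Gr2]{Gr2} M. Groechenig, \emph{Hilbert schemes as moduli of Higgs bundles and local systems}, arXiv:1206.5516.
\bibitem[HL]{HL} D. Halpern-Leistner, \emph{The derived category of a GIT quotient}, J. Amer. Math. Soc. 28 (2015).
\bibitem[La]{La} G. Laumon, \emph{Un analogue global du c\^one nilpotent}, Duke Math. J. 57 (1988).
\bibitem[Li]{Li} M. Li, \emph{Construction of the Poincar\'e sheaf for higher genus curves}, arXiv:1801.02993.
\bibitem[MRV1]{MRV1} M. Melo, A. Rapagnetta, F. Viviani, \emph{Fine compactified Jacobians of reduced curves}, Trans. Amer. Math. Soc. 369 (2017).
\bibitem[MRV2]{MRV2} M. Melo, A. Rapagnetta, F. Viviani, \emph{Fourier--Mukai and autoduality for compactified Jacobians, II}, Geom. Topol. 23 (2019).
\bibitem[Ng]{Ngo} B. C. Ng\^o, \emph{Le lemme fondamental pour les alg\`ebres de Lie}, Publ. Math. IH\'ES 111 (2010).
\bibitem[PT]{PT} T. P\u{a}durariu, Y. Toda, \emph{The Dolbeault geometric Langlands conjecture via limit categories}, arXiv:2508.19624.
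\bibitem[SGA2]{SGA2} A. Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux}, North-Holland, 1968.
\bibitem[Sh1]{Sh} S. Shen, \emph{Tamely ramified geometric Langlands correspondence in positive characteristic}, arXiv:1810.12491.
\bibitem[Sh2]{Sh2} S. Shen, \emph{Non-abelian Hodge correspondence for semistable parabolic connections on curves in positive characteristic}, arXiv:2611.18317.
\bibitem[Ta]{Ta} J. Tate, \emph{Homology of Noetherian rings and local rings}, Illinois J. Math. 1 (1957).
\bibitem[Te]{Te} C. Teleman, \emph{The quantization conjecture revisited}, Ann. of Math. 152 (2000).
\bibitem[To1]{To1} Y. Toda, \emph{A proof of Dolbeault geometric Langlands for $\mathrm{GL}_2$ with reduced spectral curves}, arXiv:2602.09359.
\bibitem[To2]{To2} Y. Toda, \emph{The Dolbeault geometric Langlands correspondence for type A groups beyond the elliptic locus}, arXiv:2606.28878.
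\bibitem[Yo]{Yo} K. Yokogawa, \emph{Compactification of moduli of parabolic sheaves and moduli of parabolic Higgs sheaves}, J. Math. Kyoto Univ. 33 (1993).
\end{thebibliography}

\end{document}
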